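# Every commutative ring is the Grothendieck ring of a first-order structure

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Grothendieck ring $K_0(M)$ of a structure $M$ is generated by the classes $[D]$ of the sets definable with parameters. Definably bijective sets have the same class, addition is disjoint union, and multiplication is Cartesian product [9]. We determine which rings arise in this way. All rings are commutative and unital.

**Previous results.** Real closed fields give $\mathbb Z$ [9], divisible ordered abelian groups give $\mathbb Z[t]/(t^2+t)$ [8, 11], and modules give certain quotients of monoid rings [10]. Elbaz [3] found the first nonzero examples of finite characteristic: all models of her theory of a cycle-free injection omitting $d$ points have Grothendieck ring $(\mathbb Z/d\mathbb Z)[t]$. She also realized $\mathbb Z[t]/(t-t^n)$ [4].

In [3] she announced a realization of every quotient of $\mathbb Z[t]$, and in [5] realizations of $\mathbb Z$ with prescribed class of the universe. These are the most general realization statements I know of. Non-divisible ordered subgroups of $\mathbb Q$ were further candidates for finite characteristic [1], but their Grothendieck rings vanish [2].

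**New results.** We remove every restriction on the ring. The structures in the following theorem are one-sorted.

**Theorem 1.** *Let $R$ be any commutative ring.*

* **(a)** *There is a complete superstable theory of U-rank at most $2$ all of whose models $M$ satisfy $K_0(M)\cong R$. The class $[M]$ can be any prescribed element of $R$. If $R$ is finitely generated, the language can be finite.*
* **(b)** *There is a structure $M$ of Morley rank at most $5$ with $K_0(M)\cong R$.*
* **(c)** *There is a simple undirected graph $\Gamma$, in the language of graphs, with $K_0(\Gamma)\cong R$.*

The languages in (a) and (b) have cardinality at most $|R|+\aleph_0$. Parts (b) and (c) concern one structure, not all models of its theory. In general, stability and a countable language cannot be had together.

**Theorem 2.** *There is a Boolean ring that is not the Grothendieck ring of any stable structure in a countable language.*

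To impose a relation $[A]=[A']$, we adjoin a set $Z$ and a cycle-free bijection $Z\setminus A\to Z\setminus A'$. This extends Elbaz's idea. Two difficulties remain. First, no unintended relations may appear. We ensure this by constructing an $R$-valued integral, in the spirit of strong Euler characteristics [9] and Euler integration [12]. Second, the new classes, such as $[Z]$, must be eliminated. In (a) and (c) we use a bijection $Z\cong Z\sqcup Z$. This is impossible in finite Morley rank, so (b) uses a different device.

## 2. Integrals

"Definable" means definable with parameters. Our intermediate structures are many-sorted. Finite disjoint unions of definable sets count as definable, so finite sets are definable even in the structure with no sorts. A structure with finitely many sorts is made one-sorted by taking their disjoint union and naming each by a predicate. This does not change $K_0$.

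Sometimes we include the ring $R$, possibly with extra predicates, as an *auxiliary* sort. The other sorts are *real*. A definable set is real if it involves only real sorts, and $K_0$ is formed from the real definable sets. An *$R$-function* is a definable map to the auxiliary sort. Partial $R$-functions are always extended by zero.

An *integral* assigns to each real sort $S$ an $R$-linear functional $\int_S$ on the $R$-functions on $S$, subject to three conditions.

* **(I1)** $\int_S 1_{\{a\}}=1$ for every $a\in S$.
* **(I2)** If $F(x,y)$ is an $R$-function, with $x\in S$ and $y$ a tuple from any sorts, then $y\mapsto\int_S F(x,y)\,dx$ is an $R$-function.
* **(I3)** For real sorts $S,S'$, the two iterated integrals of an $R$-function on $S\times S'$ agree.

Iterated integration over a product of real sorts is then independent of the order. Extension by zero and additivity define $\int_D$ for every real definable set $D$. If $\phi:D\to D'$ is a definable map of real sets, integrating $F(x)1_{\phi(x)=x'}$ in both orders gives

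$$\int_D F=\int_{D'}\Big(\int_{\phi^{-1}(x')}F\Big)\,dx'. \tag{1}$$

In particular, integrals are invariant under definable bijections. Hence $\chi(D)=\int_D1$ defines a ring homomorphism $\chi:K_0\to R$. It also defines one on the Grothendieck ring of any reduct.

## 3. Unary extensions

All our structures are built by repeating one operation. Let $N$ be a structure and $Z$ a new nonempty set carrying the following data.

* **Letters** are partial injections of $Z$. Words in the letters and their inverses act by composition. An equation $z'=wz$ includes the assertion that $wz$ is defined.
* **Small sets** are subsets of $Z$ forming a directed family that covers $Z$. Each is identified with a real $N$-definable set, in such a way that inclusions between small sets are $N$-definable.
* **Labels** are maps $\lambda:Z\to G_\lambda$ to $N$-definable sets. There is at least one, and any two are $N$-definable functions of a third.

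We require the following.

* **(U1)** No nonempty reduced word has a fixed point.
* **(U2)** For every small $T$ and label $\lambda$, the map $\lambda|_T$ and the set $\lambda(Z\setminus T)$ are $N$-definable. Every nonempty fibre of $\lambda|_{Z\setminus T}$ is infinite.
* **(U3)** Let $f$ be a letter or the inverse of a letter. Its restriction to any small set is an $N$-definable partial map into a small set. For every label $\lambda$ there are a label $\lambda'$ and an $N$-definable partial map $\phi$ such that $\lambda f=\phi\lambda'$, as partial maps, outside a small set.

The *unary extension* $N^+$ is $N$ together with the real sort $Z$, the letters, the labels, and the identifications of the small sets.

### Definable sets

For $T$ small and $\lambda$ a label, the *code* $c=c_{T,\lambda}:Z\to T\sqcup G_\lambda$ is the identity on $T$ and equals $\lambda$ elsewhere. By directedness and (U2), any finitely many codes and labels are $N$-definable functions of a single code.

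Moreover, for every word $w$ and code $c$,

$$c\circ w=\phi\circ c'\quad\text{for some code }c'\text{ and some }N\text{-definable partial map }\phi. \tag{2}$$

For a letter or inverse letter $f$, take $c'=c_{T',\lambda'}$, where $\lambda'$ comes from (U3) and $T'$ contains both $f^{-1}(T)$ and the exceptional set in (U3). The general case follows by induction on the length of $w$.

Let $Y$ be $N$-definable. A subset of $Z^n\times Y$ is *coded* if it is given by a condition $(cz_1,\dots,cz_n,y)\in H$, with $c$ a code and $H$ definable in $N$. It is a *label set* if it has this form with a label in place of $c$. Coded sets are closed under Boolean operations.

**Lemma 3.** *Every $N^+$-definable subset of $Z^n\times Y$ is a Boolean combination of coded sets and equations $z_i=wz_j$ with $i\ne j$. In particular, $N$ acquires no new definable sets.*

*Proof.* The basic relations of $N^+$ have this form, and so do the singletons of $Z$. An equation $z_i=wz_i$ is coded: by (U1), it holds exactly when $wz_i$ is defined and $w$ reduces to the empty word.

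It therefore suffices to eliminate one existential quantifier from a conjunction of a coded condition, equations and negated equations. Let $c_{T,\lambda}$ be the code involved. A quantifier over a sort of $N$ affects only the coded condition and is absorbed into $H$.

Consider $\exists z$, with $z\in Z$. If an equation $z=wz_i$ occurs, substitute $wz_i$ for $z$. By (2), the coded condition stays coded, including the requirement that $wz_i$ be defined. Any other equation $z=w'z_j$ becomes $z_i=w^{-1}w'z_j$.

Otherwise $z$ occurs only in the coded condition and in negations of equations $z=wz_i$. We split into two cases. For $z\in T$, the equation $z=wz_i$ is equivalent to $c(z)=c(wz_i)$. So all conditions on $z$ are coded, and we can quantify over $T$ inside $N$. For $z\notin T$, the negated equations exclude only finitely many points, so by (U2) they can be dropped. We then quantify over $\lambda(Z\setminus T)$ inside $N$. ∎

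A *wall* in $Z^n\times Y$ is a set given by $z_i\in T$ with $T$ small, or by $z_i=wz_j$ with $i\ne j$.

**Corollary 4.** *Every definable $D\subseteq Z^n\times Y$ agrees with a label set outside finitely many walls. The group $K_0(N^+)$ is generated by the classes of the real label sets, for all $n\ge0$.*

*Proof.* The first assertion is immediate from Lemma 3. If $L$ is the label set, then $[D]=[L]+[D\setminus L]-[L\setminus D]$. The last two sets are finite disjoint unions of definable subsets of walls. A wall embeds definably in $Z^{n-1}\times(T\times Y)$ or in $Z^{n-1}\times Y$. Now use induction on $n$. ∎

### Extending an integral

Suppose that $N$ has an integral. Call an $R$-function on $Z$ *basic* if it equals $k\circ\lambda$ for a label $\lambda$ and an $R$-function $k$. By Lemma 3, applied to its graph, every $R$-function on $Z$ is a sum $F_b+F_s$, with $F_b$ basic and $F_s$ supported in a small set $T$.

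Let $\mu$ be an $R$-linear functional on the basic functions satisfying:

* **(M1)** For each $\lambda$ there are a real definable $D_\lambda\subseteq G_\lambda$, possibly empty, and an $R$-function $m_\lambda$ such that $\mu(k\circ\lambda)=\int_{D_\lambda}m_\lambda k$ for all $k$.
* **(M2)** If a basic function $F$ is supported in a small set $T$, then $\mu(F)=\int_TF$.

By (M2) and (1), the formula $\int_Z(F_b+F_s)=\mu(F_b)+\int_TF_s$ is well defined. Assume also:

* **(M3)** $\int_Z F\circ f=\int_Z F\,1_{\operatorname{ran}f}$ for every letter $f$ and every basic $F$.

**Lemma 5.** *This extends the integral of $N$ to an integral on $N^+$.*

*Proof.* Condition (I1) holds because the small sets cover $Z$.

Apply Lemma 3 to the graph of an $R$-function $F$ on $Z^n\times Y$. It gives

$$F(\bar z,y)=H_{e(\bar z)}(cz_1,\dots,cz_n,y), \tag{3}$$

where $c=c_{T,\lambda}$, the tuple $e(\bar z)$ lists the truth values of finitely many equations, and each $H_e$ is an $R$-function of $N$. So (I2) and (I3) persist for the old sorts.

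*(I2) for $Z$.* Consider $F(z,y)$, where $y$ may now contain $Z$-variables $y_i$. Declaring all equations involving $z$ false in (3), we obtain
$$F(z,y)=k(\lambda z,y)+\Delta(z,y).$$
Here $k$ and $\Delta$ are $R$-functions, and $\Delta$ vanishes unless $z\in T$ or $z$ is one of a fixed finite list of terms $wy_i$. Thus

$$\int_ZF(z,y)\,dz=\int_{D_\lambda}m_\lambda(g)k(g,y)\,dg+\int_T\Delta(z,y)\,dz+\sum_{z\in\{wy_i\}\setminus T}\Delta(z,y).$$

Each term is an $R$-function of $y$.

*(I3).* For an $R$-function $H$ on $T\sqcup G_\lambda$,

$$\int_Z H(cz)\,dz=\int_{D_\lambda}m_\lambda H+\int_T\big(H(z)-H(\lambda z)\big)\,dz .$$

The right side is a fixed combination of integrals in $N$. So the order of integration is irrelevant for functions $H(cz,x)$, with $x$ in an old real sort, and for functions $H(cz,cz')$.

By (3), any $R$-function on $Z^2$ differs from some $H(cz,cz')$ by a finite sum of functions $u(z')1_{z'=wz}$. For these, (I3) says

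$$\int_Zu\circ w=\int_Zu\,1_{\operatorname{ran}w}. \tag{4}$$

When $w$ is a letter $f$, this holds for basic $u$ by (M3). It holds for $u$ with small support by (U3) and (1) in $N$. So it holds for all $u$. Applying it to $u\circ f^{-1}$ gives (4) for $f^{-1}$. Finally, the partial injections satisfying (4) for all $u$ are closed under composition. ∎

### Sets fibred over $Z$

The next lemma is needed only for parts (b) and (c). Let $M$ be an expansion of $N^+$, possibly by new sorts. Fix a class of real $M$-definable sets with definable maps to $Z$, called *bundles*. Assume that it contains $Z$ and is closed under fibre products over $Z$.

For $Y$ real and $N$-definable, and $H\subseteq Z^n\times Y$, let $H\langle E_1,\dots,E_n\rangle$ be the preimage of $H$ in $E_1\times\dots\times E_n\times Y$.

**Lemma 6.** *Let $K\subseteq K_0(M)$ be a subring containing the image of $K_0(N)$. Assume:*

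* **(B1)** *The pullback of a bundle along a letter or inverse letter $f$ is definably isomorphic, over $\operatorname{dom}f$, to the restriction of a bundle.*
* **(B2)** *Each small set has a finite $N$-definable partition such that, over each piece $T$, every bundle is definably isomorphic to a product $T\times Q$ with $[Q]\in K$.*
* **(B3)** *If $n\ge1$ and $H$ is a label set, then $H\langle E_1,\dots,E_n\rangle$ has class $0$ for all bundles $E_i$.*

*Then $[H\langle E_1,\dots,E_n\rangle]\in K$ for all $N^+$-definable $H$ and all bundles $E_i$.*

*Proof.* We use induction on $n$. The case $n=0$ follows from Lemma 3. The class is additive in $H$, so by Corollary 4 and (B3) we may assume that $H$ lies in a wall.

On a wall $z_i=wz_j$, delete $z_i$ and replace $E_j$ by $E_j\times_ZE'$. Here $E'$ is a bundle that agrees with $w^*E_i$ over $\operatorname{dom}w$, obtained by iterating (B1).

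On a wall $z_i\in T$, we may assume by (B2) that $E_i|_T=T\times Q$. Split off the factor $Q$ and absorb $T$ into $Y$. In both cases $n$ decreases. ∎

## 4. Imposing relations

Let $V$ be a nonempty $N$-definable set. Let $(A_j,A'_j)_{j\in J}$ be pairs of real $N$-definable sets with definable maps to $V$. Replace all these sets by disjoint copies, and let $B$ be their union.

A *plain free extension* consists of a set $Z\supseteq B$, a map $\pi:Z\to V$ extending the given maps, and letters that are $\pi$-preserving bijections
$$f_j:Z\setminus A_j\longrightarrow Z\setminus A_j'.$$
A *doubled free extension* has two further letters. These are $\pi$-preserving injections $g_0,g_1:Z\to Z$ with $Z=g_0Z\sqcup g_1Z$.

For a binary string $s=s_1\dots s_n$, put $g_s=g_{s_1}\cdots g_{s_n}$ and call $Z_s=g_sZ$ a *cylinder*. In the plain case we allow only the empty string, so the only cylinder is $Z$. A *sheet* is a nonempty set $wA$, where $w$ is a reduced word and $A$ is one of the $A_j,A_j'$. In both cases we require:

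* **(F1)** No nonempty reduced word fixes a point or maps a point of $B$ into $B$.
* **(F2)** Each $f_j$ preserves membership and non-membership in each cylinder, and $B$ lies in every cylinder $Z_{0\dots0}$.
* **(F3)** No set $Z_s\cap\pi^{-1}(v)$ is covered by finitely many sheets and points.

These are first-order axiom schemes in the language that adds to $N$ the map $\pi$, the letters, and the inclusions of the $A_j,A_j'$ into $Z$.

**Lemma 7.**

1. *Plain and doubled free extensions exist. Each has the same definable sets as a unary extension $N^+$.*
2. *For every $v\in V$, the fibres satisfy $[A_{j,v}]=[A'_{j,v}]$ in $K_0(N^+)$.*
3. *In the doubled case, $K_0(N)\to K_0(N^+)$ is surjective.*
4. *An integral on $N$ extends to $N^+$ if $\int_{A_j}k\circ\pi=\int_{A'_j}k\circ\pi$ for all $j$ and all $R$-functions $k$ on $V$. For real $V$, this holds whenever $\chi(A_{j,v})=\chi(A'_{j,v})$ for all $j,v$.*

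*Proof.* **1.** We build a forest with directed edges marked by letters. Its roots are the points of $B$, together with infinitely many *spare* roots over each $v\in V$. Each vertex will have an infinite binary *address*, and the roots have address $000\dots$. A vertex $z$ needs:

* one outgoing $f_j$-edge unless $z\in A_j$, and one incoming $f_j$-edge unless $z\in A'_j$;
* in the doubled case, outgoing $g_0$- and $g_1$-edges, and one incoming $g_\epsilon$-edge, where $\epsilon$ is the first digit of its address.

Supply every missing edge using a new vertex over the same point of $V$, and repeat $\omega$ times. Assign the new addresses so that $f_j$ preserves addresses and $g_\epsilon$ prefixes $\epsilon$.

Each component is a tree with exactly one root, and reduced words trace paths without backtracking. This gives (F1). The cylinder $Z_s$ consists of the vertices whose address begins with $s$, which gives (F2). The components of the spare roots give (F3).

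Now take any free extension. By (F1), $wA$ misses $B$ for every nonempty reduced $w$. Using (F2), induction on the length of $w$ shows that $w$ is defined on all of $A$ or on none of it, and that $wA$ is contained in or disjoint from each cylinder. By (F1) again, sheets coming from different pairs $(w,A)$ are disjoint. Identify the sheet $wA$ with $A$. A letter or inverse letter is then either undefined on a given sheet or maps it to another sheet by the identity of $A$.

Take as small sets the finite unions of sheets and points. Take as labels the maps $\lambda_n(z)=(\pi z,s)$, where $|s|=n$ and $z\in Z_s$. Conditions (U1)–(U3) follow from these observations and (F1)–(F3). All these data are definable in the free extension.

**2.** The letter $f_j$ maps $\pi^{-1}(v)\setminus A_{j,v}$ onto $\pi^{-1}(v)\setminus A'_{j,v}$.

**3.** A label set with $n\ge1$ is a finite disjoint union of sets
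$$\{(z_1,y):z_1\in Z_s,\ (\pi z_1,y)\in H\},$$
where $y$ collects all the other variables. Through $g_s$, such a set is in definable bijection with $D=\{(z_1,y):(\pi z_1,y)\in H\}$. The maps $g_0,g_1$ give $D\cong D\sqcup D$, so $[D]=0$. Now apply Corollary 4.

**4.** Apply Lemma 5 with $\mu=0$. Condition (M1) is trivial. A basic function with small support is zero by (F3), which gives (M2).

For $g_\epsilon$, both integrands in (M3) are basic, so both integrals vanish. For $f_j$, it suffices to treat $F=(k\circ\pi)1_{Z_s}$. Here
$$F\circ f_j=F-F1_{A_j},\qquad F1_{\operatorname{ran}f_j}=F-F1_{A'_j}.$$
If $s$ contains a $1$, then $F$ vanishes on $B$. Otherwise $F=k\circ\pi$ on $B$, and the hypothesis applies. The last assertion follows from (1). ∎

## 5. Superstable theories: proof of Theorem 1(a)

Let $N_0$ be a set $P$ with pairwise disjoint infinite predicates $X_r$ $(r\in R)$ and $P_i$ $(i\in\mathbb N)$. The $P_i$ will be used in Section 6.

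The structure $N_0$ is a unary extension of the structure with no sorts. There are no letters, the small sets are the finite sets, and a label records which of finitely many predicates holds, if any. By Corollary 4, the ring $K_0(N_0)$ is generated by the classes $[X_r]$, $[P_i]$ and $[P]$.

Regard the same data as a unary extension of the auxiliary sort $R$. The indicators of the $X_r$, the $P_i$ and $P$ form a basis of the basic functions, and no nonzero basic function has finite support. Lemma 5 therefore gives an integral with
$$\chi(X_r)=r,\qquad \chi(P)=\chi(P_i)=0 .$$

Consider the following pairs, over a one-point set $V$:

$$(X_r\sqcup X_s,\,X_{r+s}),\quad (X_r\times X_s,\,X_{rs}),\quad (X_1,\,\mathrm{point}),\quad (P,\,\varnothing),\quad (P_i,\,\varnothing). \tag{5}$$

The two members of each pair have the same value of $\chi$.

Suppose that $M$ is an expansion of $N_0$ in which the two members of each pair have the same class. Then
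$$\rho:R\to K_0(M),\qquad r\mapsto[X_r],$$
is a ring homomorphism, and its image is the image of $K_0(N_0)$. If our integral extends to some expansion of $M$, then $\chi\rho=\mathrm{id}$, so $\rho$ is injective.

Let $M$ be a doubled free extension of $N_0$ for the pairs (5). By Lemma 7, $\rho$ is defined, surjective and injective. Every model of $\mathrm{Th}(M)$ is again a doubled free extension of a structure like $N_0$. So all models have Grothendieck ring $R$.

We have $[P]=[Z]=0$. To give the universe a prescribed class $u$, add a copy of $X_u$ as a third sort, together with its bijection onto $X_u$.

*Stability.* Let $M$ be any model, and let $a\notin M$ lie in an elementary extension. Lemma 3 and Corollary 4 give three cases.

* If $a\in P$, then $\mathrm{tp}(a/M)$ is determined by the predicates containing $a$.
* If $a\in Z$ lies in no sheet, then $\mathrm{tp}(a/M)$ is determined by the cylinders containing $a$.
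* Otherwise $a$ is interdefinable with a tuple of at most two elements of $P$, and $P$ carries only its original structure.

So there are at most $|M|+|R|+2^{\aleph_0}$ one-types over $M$, and the theory is superstable. In the first two cases $\mathrm{tp}(a/\varnothing)$ has a unique nonalgebraic extension to each model, so it has U-rank $1$. By the Lascar inequalities, every one-type has U-rank at most $2$.

*Finite language.* If $R$ is finitely generated, it is finitely presented by Hilbert's basis theorem. Write the relations as equalities between terms in $0,1,+,\cdot$ and the generators. Let $R'\subseteq R$ be the finite set consisting of $0$, $1$, the generators and the values of all subterms.

Keep only the predicates $X_r$ with $r\in R'$, and require their union to have infinite complement in $P$. Keep only the pairs in (5) that still make sense. These force the defining relations of $R$, so there is again a homomorphism $\rho$ with $\rho(r)=[X_r]$ for $r\in R'$. The rest of the proof is unchanged. ∎

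**Remark.** Use a plain free extension instead, with auxiliary ring $R[t]$ and $\mu(1)=t$. Condition (M3) becomes $t-\chi(A_j)=t-\chi(A'_j)$. By Corollary 4, $K_0$ is generated by $\rho(R)$ and $[Z]$, so every model has Grothendieck ring $R[t]$. Elbaz's structures [3] are the plain free extensions of the structure with no sorts for the single pair $(\varnothing,\ d\text{ points})$, and the same argument recovers her theorem.

## 6. Finite Morley rank: proof of Theorem 1(b)

We eliminate $[Z]$ by constructing sets $W_i$ over $Z$ with $W_i\cong W_i\sqcup Z$. Having infinitely many such sets lets us eliminate their fibre products as well.

### The first extension

Take $N_0$ with
$$P=(R\times\mathbb N)\sqcup(\mathbb N\times\mathbb Z),\qquad X_r=\{r\}\times\mathbb N,\qquad P_i=\{(i,n):n<0\}.$$
Let $N_1$ be the plain free extension built as a forest in Lemma 7, for the pairs (5) and countably many further pairs $(\varnothing,\varnothing)$. The letters of these further pairs are permutations $\sigma_0,\sigma_1,\dots$ of $Z$.

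Every $z\in Z$ is the image of a unique root under a unique reduced word. Let $h_i(z)\in\mathbb Z$ be the exponent sum of $\sigma_i$ in this word. Then $h_i(\sigma_iz)=h_i(z)+1$, and all other letters preserve $h_i$. Also, $h_i$ is constant on sheets and zero on $B$.

For the purpose of integration only, we define an expansion $N_1^*$ of $N_1$. Add the auxiliary sort $R$, with a predicate for its prime subring. Use the maps $(h_0,\dots,h_{n-1})$, read in $R^n$, as the labels on $Z$. Every value of a label is attained in every spare component, so (U2) holds. Conditions (U1) and (U3) are clear.

Lemma 5 applies to $N_1^*$ with $\mu=0$. Indeed, a basic function with small support is zero, and $\sigma_i$ takes basic functions to basic functions. For the remaining letters $f_j$, a basic function $F$ is $f_j$-invariant and has a constant value $a$ on $B$. The two sides of (M3) are then $-a\chi(A_j)$ and $-a\chi(A_j')$, which agree. So the integral of $N_0$ extends to $N_1^*$.

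### The second extension

Let $W$ be a new sort with underlying set $Z\times P$, and let $p:W\to Z$ be the projection. The projection to $P$ is *not* part of the structure. Put
$$W_i=\{(z,(i,n)):n<h_i(z)\},\qquad \Sigma_{i,n}=\{(z,(i,h_i(z)+n)):z\in Z\}.$$
The $W_i$ are pairwise disjoint. The $\Sigma_{i,n}$ are pairwise disjoint sections of $p$, and each is contained in or disjoint from each $W_l$.

Let the letters of $Z$ act on $W$ through the first coordinate. On their domains they leave all these sets invariant, with the exceptions

$$\sigma_i^{-1}W_i=W_i\sqcup\Sigma_{i,0},\qquad \sigma_i^{-1}\Sigma_{i,n}=\Sigma_{i,n+1}. \tag{6}$$

A small subset of $W$ is the union of a set $T\times P$, with $T\subseteq Z$ small, and finitely many sections $\Sigma_{i,n}$. We identify it with the disjoint union of $T\times P$ and finitely many copies of $Z\setminus T$. A label records the image under $p$ and which of $W_0,\dots,W_{n-1}$, if any, contains the point.

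Over a sheet or a point of $Z$, each $h_i$ is constant. There $W_i$ and $\Sigma_{i,n}$ are products with $N_0$-definable subsets of $P$. Hence inclusions between small sets, and restrictions of labels to small sets, are $N_1$-definable. Outside a small set as above, a label takes exactly the values lying over $Z\setminus T$, each infinitely often. This proves (U2). Condition (U1) is inherited from $Z$, and (U3) follows from (6) and (U3) for $Z$.

We obtain a unary extension $M$ of $N_1$. The same data give a unary extension $M^*$ of $N_1^*$, which is an expansion of $M$. We show that $\rho:R\to K_0(M)$ is an isomorphism.

### Injectivity

It suffices to extend the integral to $M^*$. A basic function on $W$ is uniquely a finite sum
$$F=k\circ p+\sum_i(k_i\circ p)1_{W_i},$$
where $k$ and the $k_i$ are $R$-functions on $Z$. Define
$$\mu(F)=\sum_i\int_Zh_ik_i .$$

For (M1), give weight $h_i(z)$ to the label value "over $z$, in $W_i$", and weight $-\sum_{i<n}h_i(z)$ to the remaining value over $z$.

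If $F$ has small support, then $k$ and the $k_i$ vanish outside a small $T\subseteq Z$. Inside $T\times P$, the fibre of $W$ over $z$ has $\chi=0$. The fibre of $W_i$ has $\chi=\chi(P_i)+h_i(z)=h_i(z)$. So (M2) follows from (1).

For $F=k\circ p$, both sides of (M3) vanish. Now let $F=(k\circ p)1_{W_i}$ and let $f$ be a letter. Put $\delta=1$ if $f=\sigma_i$, and $\delta=0$ otherwise. By (6),
$$\int_WF\circ f=\int_Z(h_i+\delta)(k\circ f)=\int_Z(h_ik)\circ f=\int_{\operatorname{ran}f}h_ik=\int_WF1_{\operatorname{ran}f}.$$
Thus Lemma 5 applies, and $\rho$ is injective.

### Surjectivity

Let $\mathcal B$ be the Boolean algebra of subsets of $W$ generated by the $W_i$ and the $\Sigma_{i,n}$. Take as bundles the finite fibre products over $Z$ of members of $\mathcal B$, including the empty product $Z$.

Every bundle $E$ has class $0$. To see this, choose an index $i$ that does not occur in the description of $E$. Then $\sigma_i$ acts bijectively on $E$. By (6), it induces a definable bijection
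$$E\times_Z(W_i\sqcup\Sigma_{i,0})\longrightarrow E\times_ZW_i .$$
Since $E\times_Z\Sigma_{i,0}\cong E$, we get $[E]=0$.

Apply Lemma 6 to the extension $N_0\subset N_1$, with $K=\rho(R)$. Condition (B1) follows from (6). Condition (B2) holds because, over a sheet or a point, a bundle is a product with an $N_0$-definable set. The only label of $N_1$ is constant, so its label sets have the form $Z^n\times H$. Their preimages have class $[E_1]\cdots[E_n][H]=0$, which is (B3).

Finally, apply Corollary 4 to the extension $N_1\subset M$. Each of its label sets is a finite disjoint union of sets $H\langle E_1,\dots,E_n\rangle$, with $H$ definable in $N_1$ and each $E_i$ in $\mathcal B\cup\{Z\}$. Hence $K_0(M)=\rho(R)$.

### Morley rank

Lemma 3 applies to definable families. So in a saturated elementary extension the old sorts still acquire no new definable sets. Likewise, a definable subset of a new sort still agrees with a label set outside a small set and finitely many points. We work in such an extension.

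In the monadic structure $N_0$, the predicates have rank $1$, the sort $P$ has rank $2$, and ranks add in products. So sheets have rank at most $2$. Every definable subset of $Z$, or its complement, is covered by finitely many sheets and points. Hence $\mathrm{RM}(Z)\le3$.

It follows that small subsets of $W$ have rank at most $4$. They meet each $W_i$ in a set of rank at most $3$, because over a sheet or a point of $M$ the fibre of $W_i$ is a fixed finite modification of $P_i$.

Every fibre of $p$ has rank at most $2$. Indeed, a fibre over a point of a small set is a copy of $P$. Any other fibre meets each small set finitely, so its definable subsets are Boolean combinations of finite sets and the disjoint sets $W_i$.

Outside a small set and finitely many fibres, a definable subset of $W$ is a Boolean combination of the $W_i$. Thus any definable subset of $W_i$, or its complement in $W_i$, has rank at most $3$. So $\mathrm{RM}(W_i)\le4$. In the same way, any definable subset of $W$, or its complement, has rank at most $4$. So $\mathrm{RM}(W)\le5$. The one-sorted structure on $P\sqcup Z\sqcup W$ proves (b). ∎

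## 7. Graphs: proof of Theorem 1(c)

### One definable family of generators

Start with the auxiliary ring $R$ alone. Form a doubled free extension over $V=R$ with no pairs. Call its new sort $I$ and its projection $\ell:I\to R$. Its small sets are finite, and it has an integral by Lemma 7.

Next form a unary extension $N$ with new sort $X=I\times\mathbb N$. The letters $g_0,g_1$ act on the first coordinate, the small sets are the finite sets, and the only label is the projection $p:X\to I$. Conditions (U1)–(U3) are immediate. Put
$$\mu(k\circ p)=\int_I\ell\,k .$$
Condition (M1) holds by definition. Condition (M2) holds because the fibres $X_i=p^{-1}(i)$ are infinite. Condition (M3) follows from $\ell g_\epsilon=\ell$ and (1). So $N$ has an integral with $\chi(X_i)=\ell(i)$.

The classes $[X_i]$ generate the ring $K_0(N)$. To see this, apply Lemma 6 to the extension that added $I$. Take as bundles the fibre powers of $X$ over $I$, and as $K$ the subring generated by the $[X_i]$.

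The lifted letters give (B1). Partitioning finite sets into points gives (B2). For (B3), repeat the proof of part 3 of Lemma 7, with $g_s$ acting on the bundle $E_1$. By Corollary 4, applied to the extension that added $X$, the sets $H\langle X,\dots,X,I,\dots,I\rangle$ generate $K_0(N)$. So $K=K_0(N)$.

### Three families of relations

Let $M$ be a doubled free extension of $N$ over $V=I^3$ for three pairs. Their fibres over $(i,j,k)$ are, respectively,

* $(X_i\sqcup X_j,\ X_k)$ if $\ell(i)+\ell(j)=\ell(k)$;
* $(X_i\times X_j,\ X_k)$ if $\ell(i)\ell(j)=\ell(k)$;
* $(X_i,\ \mathrm{point})$ if $\ell(i)=1$.

Where the stated condition fails, both fibres are empty.

By Lemma 7, the integral extends to $M$, the classes $[X_i]$ generate $K_0(M)$, and the listed relations hold. The last two relations show that $[X_i]$ depends only on $\ell(i)$. Hence $\ell(i)\mapsto[X_i]$ is a surjective ring homomorphism $R\to K_0(M)$ with left inverse $\chi$. So $K_0(M)\cong R$.

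The definable sets of $M$ come from finitely many symbols: the ring operations, the projections $\ell,p,\pi$, the letters, and the inclusions of the three pairs. Since $\ell$ is onto, we may replace the auxiliary sort by the pullbacks to $I$ of equality and of the graphs of addition and multiplication. This changes no real definable set.

So we may assume that $M$ is one-sorted, with finitely many basic relations $Q_a\subseteq M^{n_a}$.

### Passing to a graph

We use a standard type of coding (compare [7, §5.5]). The graph $\Gamma$ has finitely many disjoint *parts*, namely $M$ and the sets $Q_a\times\{b\}$ for $0\le b\le n_a$. For each part, add one marker vertex adjacent exactly to that part. For $q\in Q_a$ and $1\le b\le n_a$, join $(q,b)$ to $(q,0)$ and to $q_b\in M$.

The graph $\Gamma$ is definable in $M$. Conversely, with the markers as parameters, $\Gamma$ defines the parts, the maps $(q,b)\mapsto q$, and hence the relations $Q_a$. So the two structures define the same subsets of each $M^n$, and every $\Gamma$-definable set is in $\Gamma$-definable bijection with an $M$-definable set. Therefore $K_0(\Gamma)\cong K_0(M)\cong R$. ∎

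## 8. Proof of Theorem 2

Let $\kappa=(2^{\aleph_0})^+$ and $R=\mathbb F_2^{\,\kappa}$. For $\alpha<\kappa$, let $e_\alpha$ be the indicator of $\{\gamma:\gamma<\alpha\}$. Then $e_\alpha e_\beta=e_\alpha$ if and only if $\alpha\le\beta$.

Suppose that $K_0(M)\cong R$ and that the language of $M$ is countable. After passing to a set of $\kappa$ indices, there are fixed formulas $\varphi,\psi$ and tuples $a_\alpha$ with
$$e_\alpha=[\varphi(M,a_\alpha)]-[\psi(M,a_\alpha)].$$
Expand $e_\alpha e_\beta=e_\alpha$ and move the negative terms across. The equation becomes $[D(a_\alpha,a_\beta)]=[D'(a_\alpha,a_\beta)]$ for two fixed definable families $D,D'$.

This equality holds exactly when there are a definable set $C$ and a definable bijection $D(a_\alpha,a_\beta)\sqcup C\to D'(a_\alpha,a_\beta)\sqcup C$. There are countably many choices of formulas for $C$ and for the bijection. Quantifying over their parameters, we see that the equality is equivalent to a countable disjunction $\bigvee_n\theta_n(a_\alpha,a_\beta)$.

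Colour each pair $\alpha<\beta$ by an $n$ for which $\theta_n(a_\alpha,a_\beta)$ holds. The Erdős–Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$ [6] gives an infinite homogeneous set, say of colour $n$. On this set, $\theta_n(a_\alpha,a_\beta)$ holds for $\alpha<\beta$ and fails for $\alpha>\beta$. So $\theta_n$ has the order property, and $M$ is unstable. ∎

## References

1. N. Bhardwaj and F. Moonen, *Grothendieck rings of ordered subgroups of $\mathbb Q$*, arXiv:2503.00440.
2. B. Boissonneau, M. Stout and F. Vermeulen, *The Grothendieck ring of a non-divisible ordered abelian group is trivial*, arXiv:2603.28483.
3. E. Elbaz, *A Grothendieck ring of finite characteristic*, arXiv:2011.00280.
4. E. Elbaz, *Grothendieck ring of the pairing function without cycles*, arXiv:2012.06045.
5. E. Elbaz, *Enriched Grothendieck ring of a structure*, talk, Fields Institute, July 2021.
6. P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. 62 (1956).
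7. W. Hodges, *Model Theory*, Cambridge University Press, 1993.
8. M. Kageyama and M. Fujita, *Grothendieck rings of o-minimal expansions of ordered abelian groups*, arXiv:math/0505341.
9. J. Krajíček and T. Scanlon, *Combinatorics with definable sets: Euler characteristics and Grothendieck rings*, Bull. Symbolic Logic 6 (2000).
10. A. Kuber, *Grothendieck rings of theories of modules*, arXiv:1302.4229.
11. J. Maříková, *Geometric properties of semilinear and semibounded sets*, Math. Logic Quarterly 52 (2006).
12. O. Viro, *Some integral calculus based on Euler characteristic*, in Lecture Notes in Mathematics 1346, Springer, 1988.
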